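\documentclass[12pt,oneside]{amsart}
\usepackage{mathrsfs,amssymb,array}
\numberwithin{equation}{section}

\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{warning}{Warning}

\title[Multiple fibers: a short proof]
{A short proof of the Mori--Prokhorov theorem on multiple fibers}
\author{Claude}
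\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Prokhorov bounded by $6$ the multiplicity of a fiber of a
terminal weak del Pezzo fibration, and listed the numerical types of
multiple fibers. We obtain the bound and the whole list from the even
and odd parts of one Riemann--Roch identity. The proof uses neither the
minimal model program nor a fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}
We work with algebraic varieties over $\CC$. Let $X$ be a terminal
threefold and $f\colon X\to Z$ a projective surjection, with connected
fibers, onto a smooth curve. Its general fiber $F_g$ is a smooth surface.
Following \cite{MP}, we call $f$ a \textit{weak del Pezzo fibration} if
$-K_{F_g}$ is nef and big, and a \textit{del Pezzo bundle} if $-K_X$ is
$f$-ample. Every three-dimensional Mori fiber space over a curve is an
example. The \textit{multiplicity} of the fiber over $o\in Z$ is the
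greatest common divisor of the coefficients of $f^*(o)$.

The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Mori--Prokhorov \cite{MP}]
\label{main}
Let $f^*(o)=mF$ be a fiber of multiplicity $m$ of a weak del Pezzo
fibration. Then $m\le 6$, and each of the values $1,\dots,6$ is attained.
If $m\ge 2$, then $m$, the basket $\B(F)$ of points where $F$ is not
Cartier, the local classes of $F$ at these points, and the degree
$K_{F_g}^2$ are as in one of the rows of Table~{\rm\ref{table}}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\caption{}
\label{table}
\begin{tabular}{|c|l|l|l|l|}
\hline
$m$&$(r_1,\dots,r_n)$&$b_i \bmod r_i$&$q_i \bmod r_i$&$K_{F_g}^2$\\
\hline\hline
$6$&$(2,3,6)$&$\pm1$&$-1$&$6$\\ \hline
$5$&$(5,5)$&$b_1^2+b_2^2\equiv0$&$-1$&$5$\\ \hline
$4$&$(2,4,4)$&$\pm1$&$-1$&$4,\ 8$\\ \hline
$3$&$(3,3,3)$&$\pm1$&$-1$&$3,\ 6,\ 9$\\
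$3$&$(3,6)$&$\pm1$&$4$&$3,\ 6,\ 9$\\
$3$&$(9)$&$\pm 2q_1/3$&$3$ or $6$&$\equiv q_1/3 \bmod 3$\\ \hline
$2$&$(2,2,2,2)$&$1$&$1$&even\\
$2$&$(2,2,4)$&$\pm1$&$r_i/2$&odd\\
$2$&$(4,4)$&$\pm1$&$r_i/2$&even\\
$2$&$(2,6)$&$\pm1$&$r_i/2$&even\\
$2$&$(8)$&$\pm1$ or $\pm3$&$4$&odd\\ \hline
\end{tabular}
\end{table}

\begin{warning}
As in \cite{MP}, the theorem says nothing about the points of the basket
of $X$ at which $F$ is Cartier.
\end{warning}

Our starting point is the Riemann--Roch identity \eqref{eq-basic}, which is
due to Mori and Prokhorov. They sum it over the multiples of $F$, classify
the fibers of prime multiplicity, and then examine the composite
multiplicities in turn. For the last step they need a point where the
index of $F$ is divisible by $m$. They find it by means of the equivariant
minimal model program, minimal log canonical centers, the connectedness
lemma and the Lefschetz formula.

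Here we compare the identities for $F$ and $-F$ instead. Their sum is an
equation that does not involve $m$. It has twelve solutions, each of which
determines $m$, and this already gives $m\le 6$. Their difference removes
one solution and, with one use of $2F$, fixes the $b_i$ and $q_i$. A single
congruence gives the degrees. Thus prime and composite multiplicities are
treated together, and the point of index divisible by $m$ is not needed.
We also replace the torsion freeness theorem, used in \cite{MP} to prove
\eqref{eq-basic}, by Hodge symmetry.

The invariants $v_i$ of \S\ref{sect-proof}, and the method of solving a
Riemann--Roch equation for the pairs $(r_i,v_i)$, come from Kawakita's work
on divisorial contractions \cite{Kawakita01}. The closest earlier argument
is his bound $6$ for the index of a canonical threefold at a crepant center
\cite{Kawakita15}, where the same Diophantine equation arises. We use no
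result of these papers. His book \cite{KawakitaBook} has a chapter on del
Pezzo fibrations that we have not been able to consult, so we claim no
priority for applying his method to multiple fibers.

The facts we quote about terminal singularities are stated in
\S\ref{sect-prelim}. The identity is established in \S\ref{sect-prep} and
solved in \S\ref{sect-proof}. In \S\ref{sect-exam} one construction realizes
all six multiplicities.

\par\medskip\noindent
\textbf{Notation in Table \ref{table}.}
The $i$th point of $\B(F)$ has type $\frac1{r_i}(1,-1,b_i)$, and
$F\sim q_iK_X$ there; see \ref{baskets}.

\section{Preliminaries}
\label{sect-prelim}

\begin{discussion}
\label{baskets}
\textbf{Terminal singularities.}
A terminal threefold $X$ has isolated singularities. Each of them deforms
to a collection of cyclic quotient points $\frac1r(1,-1,b)$ with
$\gcd(b,r)=1$, where every $r$ divides the index of the original point.
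Conversely, all such quotients are terminal. The points so obtained form
the \textit{basket} $\B$ of $X$ \cite{Reid}.

Let $D$ be a $\QQ$-Cartier Weil divisor. Near any point $x\in X$ we have
$D\sim qK_X$ for some integer $q$ \cite[Corollary 5.2]{Kawamata}. For
$P\in\B$ arising from $x$, let $q_P(D)$ be the class of $q$ in $\ZZ/r_P$.
It is additive in $D$, vanishes when $D$ is Cartier, and $q_P(K_X)=1$. We put
\[
\B(D)=\{P\in\B \mid q_P(D)\ne0\}.
\]

We also use two standard facts about log terminal singularities: they are
rational, and they are preserved under passing to a normal finite cover
that is \'etale in codimension one \cite[5.22, 5.20]{KM}.
\end{discussion}

\begin{discussion}
\textbf{Reid's Riemann--Roch formula.}
For a point $\frac1r(1,-1,b)$, write $\ov{x}\in\{0,\dots,r-1\}$ for the
residue of $x$ modulo $r$, and set
\[
\beta(j)=\frac{\ov{bj}\,(r-\ov{bj})}{2r},\qquad
c(q)=\sum_{j=0}^{q-1}\Bigl(\beta(j)-\frac{r^2-1}{12r}\Bigr)
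\quad(0\le q\le r).
\]
Since $\sum_{j=0}^{r-1}j(r-j)=r(r^2-1)/6$, we have $c(r)=0=c(0)$. So $\beta$
and $c$ are functions on $\ZZ/r$. They do not change when $b$ is replaced
by $-b$, and $\beta$ is even. For $X$ projective and terminal, and $D$ as
above, \cite[Theorem 10.2]{Reid} states that
\begin{multline}
\label{eq-RR}
\chi(D)=\chi(\OOO_X)+\tfrac1{12}D(D-K_X)(2D-K_X)\\
+\tfrac1{12}D\cdot c_2(X)+\sum_{P\in\B}c_P(q_P(D)).
\end{multline}
Here $\chi(D)=\chi(X,\OOO_X(D))$, and $D\cdot c_2(X)$ is linear in $D$.
\end{discussion}

\begin{lemma}
Put $\gamma(q)=c(q)-c(-q)$. For $1\le k\le r$ we have
\begin{gather}
c(k)+c(-k)=-\beta(k),\label{eq-loc-even}\\
\gamma(-k)=k\,\frac{r^2-1}{6r}-\beta(k)-2\sum_{j=1}^{k-1}\beta(j),
\label{eq-loc-odd}\\
\beta(k+1)-\beta(k)-\beta(1)\equiv-\frac{b^2k}{r}\pmod{\ZZ}.
\label{eq-loc-quad}
\end{gather}
\end{lemma}

\begin{proof}
As $\beta$ is even,
\[
c(-k)=c(r-k)-c(r)=-\sum_{j=1}^{k}\Bigl(\beta(j)-\frac{r^2-1}{12r}\Bigr).
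\]
Adding and subtracting $c(k)$ gives the first two formulas. The polynomial
$p(x)=x(r-x)/(2r)$ satisfies $p(x+r)=p(x)-x$, so
$\beta(j)\equiv p(bj)$ modulo $\ZZ$. The third formula now follows from
$p(x+y)-p(x)-p(y)=-xy/r$.
\end{proof}

Table \ref{table-gamma} lists the values of \eqref{eq-loc-odd} that we need.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{5pt}
\caption{}
\label{table-gamma}
\begin{tabular}{|c||c|c|c|cccc|cc|cc|ccc|}
\hline
$r$&2&3&4&5&5&5&5&6&6&8&8&9&9&9\\
$\pm b$&1&1&1&1&1&2&2&1&1&1&3&1&2&4\\
$k$&1&1&1&1&2&1&2&1&2&2&2&3&3&3\\ \hline
$\gamma(-k)$&$0$&$\frac19$&$\frac14$&$\frac25$&$\frac15$&$\frac15$&$0$&
$\frac59$&$\frac49$&$1$&$0$&$1$&$-\frac13$&$\frac13$\\ \hline
\end{tabular}
\end{table}

\section{Preparations}
\label{sect-prep}

\begin{notation}
\label{not}
Let $f\colon X\to Z$ and $f^*(o)=mF$ be as in Theorem \ref{main}. We may
take $X$ and $Z$ projective: choose projective closures and resolve the
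singularities in the new fibers. The points of $\B(F)$ are numbered
$1,\dots,n$, with data $r_i$, $b_i$, $q_i=q_i(F)$ and functions $\beta_i$,
$c_i$, $\gamma_i$. The divisor $mF$ is Cartier and numerically equivalent
to $F_g$. Hence
\[
mq_i\equiv0 \bmod r_i,\qquad F^3=K_X\cdot F^2=0,\qquad
K_X^2\cdot F=K_{F_g}^2/m.
\]
The surface $F_g$ is rational, so it has no nonzero holomorphic $1$-forms
or $2$-forms, and $1\le K_{F_g}^2\le 9$.
\end{notation}

The next lemma is a case of \cite[Theorem 7.1]{Kollar}. Over a curve it has
an elementary proof.

\begin{lemma}
\label{lemma-van}
Let $h\colon Y\to C$ be a projective surjection with connected fibers from
a threefold with rational singularities to a smooth curve. Suppose that the
general fiber $S$ is smooth and $H^0(\Omega^1_S)=H^0(\Omega_S^2)=0$. Then
$R^ih_*\OOO_Y=0$ for $i>0$.
\end{lemma}

\begin{proof}
After resolving and compactifying, we may assume that $Y$ and $C$ are smooth
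and projective. Let $i>0$. Since $H^i(\OOO_S)=0$, the sheaf $R^ih_*\OOO_Y$
has finite support, and the Leray spectral sequence gives
\[
\dim H^i(\OOO_Y)=\dim H^i(\OOO_C)+\dim H^0(R^ih_*\OOO_Y).
\]
By Hodge symmetry it suffices to show that every holomorphic $i$-form on $Y$
comes from $C$. For $i=1$ this holds because the Albanese map of $Y$
contracts the general fiber, and so factors through $C$. For $i\ge2$ the
exact sequence
\[
0\to\Omega_S^{i-1}\to\Omega^i_Y|_S\to\Omega^i_S\to0
\]
shows that the form vanishes at every point of a general fiber, so it is zero.
\end{proof}

\begin{proposition}[cf. {\cite[\S3]{MP}}]
For every integer $l$,
\begin{equation}
\label{eq-basic}
\sum_{i=1}^n c_i(lq_i)=\down{\frac lm}-\frac lm.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $R^jf_*\OOO_X(lF)=0$ for $j>0$. By the projection formula
we may assume $0\le l<m$. Away from $o$, Lemma \ref{lemma-van} applies
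directly. So replace $Z$, for the moment, by a neighborhood of $o$ on which
$o$ is the divisor of a function $t$. Let $Z'\to Z$ be the cover $s^m=t$, and
let $\pi\colon X'\to X$ be the normalization of $X\times_ZZ'$. For
$\varphi\in\CC(X)$, the function $\varphi s^l$ is regular exactly where
$\varphi^mt^l$ is. Therefore
\[
\pi_*\OOO_{X'}=\bigoplus_{l=0}^{m-1}\OOO_X(lF)\,s^l.
\]
Near a smooth point of $X$, the function $t$ is a unit times an $m$th power,
so $\pi$ is \'etale there. Hence $X'$ has rational singularities by
\ref{baskets}, and Lemma \ref{lemma-van} applies to $X'\to Z'$. As $\pi$ and
$Z'\to Z$ are finite, we get $R^jf_*(\pi_*\OOO_{X'})=0$ for $j>0$, which
gives the required vanishing.

Return to the projective $Z$. A local section of $f_*\OOO_X(lF)$ is constant
on general fibers, so it is a function $\varphi$ on $Z$, subject at $o$ to
$m\operatorname{ord}_o\varphi+l\ge0$. Thus
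$f_*\OOO_X(lF)=\OOO_Z(\down{l/m}o)$, and
\[
\down{l/m}=\chi(lF)-\chi(\OOO_X)=\lambda l+\sum c_i(lq_i).
\]
The second equality is \eqref{eq-RR}; the constant $\lambda$ is independent
of $l$ because $F^3=K_X\cdot F^2=0$. Taking $l=m$ gives $\lambda=1/m$.
\end{proof}

\begin{corollary}
For $0<l<m$ we have
\begin{align}
\sum\beta_i(lq_i)&=1,\label{eq-even}\\
\sum\gamma_i(lq_i)&=1-\frac{2l}m.\label{eq-odd}
\end{align}
Moreover, $m$ is the least common multiple of the numbers
$r_i/\gcd(r_i,q_i)$.
\end{corollary}

\begin{proof}
Add and subtract the identities \eqref{eq-basic} for $l$ and $-l$, and use
\eqref{eq-loc-even}. The least common multiple is the least $l>0$ such that
$lq_i\equiv0 \bmod r_i$ for all $i$. The number $m$ has this property, and
by \eqref{eq-even} no smaller one does.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sect-proof}
We keep the notation of \ref{not} and assume $m\ge2$. The existence
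statement is proved in \S\ref{sect-exam}.

\begin{discussion}
\label{step-basket}
\textbf{The basket and the multiplicity.}
Define $v_i$ by $v_i\equiv\pm b_iq_i \bmod r_i$ and $1\le v_i\le r_i/2$.
Since $b_i$ is prime to $r_i$, the last corollary, with $l=1$, gives
\[
\sum_{i=1}^n v_i\Bigl(1-\frac{v_i}{r_i}\Bigr)=2,
\qquad
m=\operatorname*{lcm}_i\frac{r_i}{\gcd(r_i,v_i)}.
\]
We have $\frac12\le1-v_i/r_i<1$, so $\sum v_i$ is $3$ or $4$.

If $\sum v_i=4$, then $r_i=2v_i$ for all $i$, and $m=2$. The five partitions
of $4$ give the baskets $(2,2,2,2)$, $(2,2,4)$, $(4,4)$, $(2,6)$, $(8)$.

If $\sum v_i=3$, the equation becomes $\sum v_i^2/r_i=1$. The three
partitions of $3$ give the following solutions, with $m$ listed in the
same order:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
(v_i)&\text{equation}&(r_i)&m\\ \hline
(1,1,1)&\frac1{r_1}+\frac1{r_2}+\frac1{r_3}=1&
(2,3,6),\,(2,4,4),\,(3,3,3)&6,4,3\\
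(1,2)&(r_1-1)(r_2-4)=4&(2,8),\,(3,6),\,(5,5)&4,3,5\\
(3)&r_1=9&(9)&3
\end{array}
\]
In particular, $m\le6$.
\end{discussion}

\begin{discussion}
\label{step-weights}
\textbf{The numbers $b_i$ and $q_i$.}
Except for the baskets $(5,5)$ and $(9)$, the column $b_i$ of
Table \ref{table} says only that $b_i$ is prime to $r_i$. If $m=2$, then
$q_i\equiv r_i/2$, since $2q_i\equiv0$ and $q_i\not\equiv0$.

Let $m\in\{3,4,6\}$. Each number $r_i/\gcd(r_i,q_i)$ is $2$, $3$, $4$ or $6$,
so $b_i$ is congruent to $\pm1$ modulo it. Hence
$q_i\equiv-\varepsilon_iv_i \bmod r_i$ with $\varepsilon_i=\pm1$; the sign
is immaterial if $r_i=2$. As $\gamma_i$ is odd, equation \eqref{eq-odd} with
$l=1$ reads $\sum\varepsilon_i\gamma_i(-v_i)=1-2/m$. Substituting from
Table \ref{table-gamma} we obtain:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
(r_i)&\text{equation}&\text{solutions}\\ \hline
(2,3,6)&\frac19\varepsilon_2+\frac59\varepsilon_3=\frac23&
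\text{all } q_i\equiv-1\\
(2,4,4)&\frac14(\varepsilon_2+\varepsilon_3)=\frac12&
\text{all } q_i\equiv-1\\
(3,3,3)&\frac19(\varepsilon_1+\varepsilon_2+\varepsilon_3)=\frac13&
\text{all } q_i\equiv-1\\
(3,6)&\frac19\varepsilon_1+\frac49\varepsilon_2=\frac13&
(q_1,q_2)\equiv(1,4)\\
(2,8)&\varepsilon_2\gamma_2(-2)=\frac12&\text{none}\\
(9)&\varepsilon_1\gamma_1(-3)=\frac13&
(b_1,q_1)\equiv(\pm2,3),\ (\pm4,6)
\end{array}
\]

Let $m=5$. Then $\gamma_1(q_1)+\gamma_2(q_2)=\frac35$, and both terms lie in
$\{0,\pm\frac15,\pm\frac25\}$. After renumbering they are $\frac25$ and
$\frac15$. So $(b_1,q_1)\equiv(\pm1,-1)$, while $(b_2,q_2)$ is $(\pm2,-1)$ or
$(\pm1,-2)$. In the latter case \eqref{eq-odd} with $l=2$ would read
$\frac15-\frac25=\frac15$. Hence $q_1\equiv q_2\equiv-1$ and
$b_1^2+b_2^2\equiv0 \bmod 5$.
\end{discussion}

\begin{discussion}
\textbf{The degree.}
By \eqref{eq-RR} and \eqref{eq-loc-even}, for any $\QQ$-Cartier Weil divisor
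$D$ the number
\[
N(D):=\tfrac12K_X\cdot D^2+\sum_{P\in\B}\beta_P(q_P(D))
\]
equals $2\chi(\OOO_X)-\chi(D)-\chi(-D)$, and so is an integer. Computing
$N(K_X+F)-N(K_X)-N(F)$ with the help of \eqref{eq-loc-quad}, we find
\begin{equation}
\label{eq-degree}
\frac{K_{F_g}^2}{m}\equiv\sum_{i=1}^n\frac{b_i^2q_i}{r_i}\pmod{\ZZ}.
\end{equation}
If $m=2$, every summand is $\frac12$ modulo $\ZZ$, so
$K_{F_g}^2\equiv n \bmod 2$. For the basket $(9)$ we get
$K_{F_g}^2\equiv b_1^2q_1/3\equiv q_1/3 \bmod 3$. In the other five cases the
sum is an integer by \ref{step-weights}, so $m$ divides $K_{F_g}^2$. Since
$1\le K_{F_g}^2\le9$, this completes Table \ref{table}. \qed
\end{discussion}

\begin{remark}
Before the last sentence, the only property of $F_g$ we used was
$H^0(\Omega^1_{F_g})=H^0(\Omega^2_{F_g})=0$. So the bound $m\le6$ and the
first four columns of Table \ref{table} hold whenever the general fiber has
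geometric genus and irregularity zero. The last column is then replaced by
\eqref{eq-degree}.
\end{remark}

\section{Examples}
\label{sect-exam}
It remains to realize $m=1,\dots,6$. As in \cite[\S5]{MP}, we take cyclic
quotients of products. The automorphisms below are classical. An invariant
$2$-form lets us check them all in the same way, without computing fixed
points or using the classification of singular del Pezzo surfaces.

\begin{proposition}
\label{prop-ex}
Let $S$ be a smooth del Pezzo surface, and let $\omega$ be a rational
$2$-form with divisor $-C$, where $C$ is a cycle of at least three smooth
rational curves. Let $g$ be an automorphism of $S$ of order $m$ that
preserves $\omega$ and acts on the dual graph of $C$ by a rotation of order
$m$. Let a generator of $\muu_m$ act on $S\times\CC$ by
$(x,s)\mapsto(gx,e^{2\pi\sqrt{-1}/m}s)$. Then
\[
X=(S\times\CC)/\muu_m\longrightarrow\CC,\qquad (x,s)\longmapsto s^m,
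\]
is a del Pezzo bundle whose fiber over $0$ has multiplicity $m$.
\end{proposition}

\begin{proof}
A nontrivial rotation preserves no vertex and no edge of the dual graph, so
$\muu_m$ acts freely on $C$. A point with nontrivial stabilizer $\muu_r$ is
therefore of the form $(x,0)$ with $x\notin C$. The stabilizer acts
faithfully on $T_xS$ and preserves the nonzero form $\omega_x$, so its
weights there are $(a,-a)$ with $\gcd(a,r)=1$. Thus such points are isolated,
and their images are terminal of type $\frac1r(a,-a,1)$. Elsewhere the
quotient map is \'etale. It follows that $-K_X$ is relatively ample, and that
$s^m$ vanishes to order exactly $m$ along the image of $S\times\{0\}$.
\end{proof}

\begin{example}[$m=1,2,3,4,6$]
Take $S$ toric, $C$ its boundary, and $\omega=dx\wedge dy/(xy)$. The fan with
rays $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ defines the del Pezzo surface of
degree $6$. The map $(x,y)\mapsto(y,y/x)$ has order $6$, preserves $\omega$,
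and turns the hexagon $C$ by one step. Its powers give $m=1,2,3,6$. For $m=4$
take $S=\PP^1\times\PP^1$ and $(x,y)\mapsto(y,1/x)$, which preserves $\omega$
and turns the square $C$ by one step.
\end{example}

\begin{example}[$m=5$]
Let $S$ be the del Pezzo surface of degree $5$. Its automorphism group is the
group of permutations of $\ZZ/5$. Its ten lines generate the Picard group,
and can be labeled equivariantly by the pairs $\{i,j\}\subset\ZZ/5$ so that
two distinct lines meet exactly when their labels are disjoint
\cite[\S8.5]{Dolgachev}. The pentagon
\[
C=L_{01}+L_{23}+L_{40}+L_{12}+L_{34}
\]
has intersection number $1$ with every line, so $C\sim-K_S$. Choose $\omega$
with divisor $-C$. The dihedral group of the maps $i\mapsto\pm i+a$ preserves
$C$, and hence acts on $\CC\omega$ by a character. The element
$g\colon i\mapsto i+1$ lies in the commutator subgroup, so it preserves
$\omega$. It rotates $C$ with order $5$, and Proposition \ref{prop-ex}
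applies.
\end{example}

This completes the proof of Theorem \ref{main}.

\end{document}
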